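\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Bracketing without truncation\\
and the Bernstein-Orlicz deviation inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the deviation inequality of van de Geer and Lederer
for the supremum of an unbounded empirical process under entropy with
bracketing. Earlier proofs of bounds of this kind rest on adaptive truncation.
We show that no truncation is needed. If a function is approximated by the
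running minima of its upper brackets, then every link of the chain after the
first is nonpositive. The empirical process at such a link has a sub-Gaussian
upper tail, governed by the second moment alone, and one union bound finishes
the argument. The proof is self-contained and yields smaller constants.
\end{abstract}

\section{Introduction}\label{intro.section}

We give a new proof of the main result of \citet[Theorem~8]{vdGL13}.\footnote{Results
of that paper are numbered as in arXiv:1111.2450.} It is a deviation inequality,
in probability and in Bernstein-Orlicz norm, for the supremum of an empirical
process. The index class satisfies a Bernstein moment condition but may be
unbounded, and its entropy with bracketing enters only through the shift.

The difficulty is that the brackets are small only in $L_2$. This is not enough
for a two-sided exponential bound on the links of a chain. The usual remedy is
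adaptive truncation, due to \citet{Bass85} and \citet{Ossiander87}: at each
point of the sample space, one stops the chain when the bracket becomes wider
than a threshold, and then tunes the thresholds to the entropy.

We instead use a separate chain for each tail. For the upper tail, we descend
to the function through the running minima of its upper brackets. All links
after the first are then nonpositive, and for the upper tail of a sum of
independent nonpositive variables, second moments suffice. The lower tail
follows by changing signs. The ingredients are classical. Our contribution is
the observation that together they make truncation unnecessary, which we have
not seen in earlier work.

Section~\ref{norm.section} contains two standard lemmas, one on the
Bernstein-Orlicz norm and one on Bernstein's inequality. The chain is built in
Section~\ref{chain.section}. In these two sections each lemma is followed by
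its proof. Section~\ref{application.section} states the results for the
empirical process and relates them to the literature, and
Section~\ref{proofs.section} proves them. No outside result is used in the
proofs.

\section{The Bernstein-Orlicz norm and Bernstein's inequality}
\label{norm.section}

The following norm was introduced by \citet{vdGL13}.

\begin{definition}
For $L>0$, let $\Psi_L:[0,\infty)\to[0,\infty)$ be the increasing convex
function with inverse
\[
\Psi_L^{-1}(y)=\sqrt{\log(1+y)}+\frac L2\log(1+y),\qquad y\ge0 .
\]
The Bernstein-Orlicz norm of a random variable $Z$ is
\[
\|Z\|_{\Psi_L}:=\inf\bigl\{c>0:\ \EE\Psi_L(|Z|/c)\le1\bigr\}.
\]
\end{definition}

All we need to know about this norm is that a tail bound controls it. This is
Lemma~2 of \citet{vdGL13}, and we include the computation.

\begin{lemma}\label{norm.lemma}
Let $\tau,L>0$. If $\PP(|Z|>\tau[\sqrt t+Lt/2])\le2e^{-t}$ for all $t>0$, then
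$\|Z\|_{\Psi_{\sqrt3L}}\le\sqrt3\,\tau$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{norm.lemma}]
For $t=3\log(1+y)$ one has
$\sqrt3\,\tau\,\Psi_{\sqrt3L}^{-1}(y)=\tau[\sqrt t+Lt/2]$. Hence
\[
\EE\Psi_{\sqrt3L}\Bigl(\frac{|Z|}{\sqrt3\,\tau}\Bigr)
=\int_0^\infty\PP\Bigl(|Z|>\sqrt3\,\tau\,\Psi_{\sqrt3L}^{-1}(y)\Bigr)\,dy
\le\int_0^\infty\frac{2\,dy}{(1+y)^3}=1.\qedhere
\]
\end{proof}

From now on, $X_1,\dots,X_n$ are independent random variables in a measurable
space $\mathcal X$, not necessarily identically distributed. Functions on
$\mathcal X$ are real-valued and measurable. We write $f_+:=\max(f,0)$ and
\[
P_nf:=\frac1n\sum_{i=1}^nf(X_i),\quad
Pf:=\frac1n\sum_{i=1}^n\EE f(X_i),\quad
\|f\|^2:=Pf^2,\quad
\nu_n(f):=\sqrt n\,(P_n-P)f .
\]

We use Bernstein's inequality in its one-sided form, where the higher moments
are those of the positive part only. See \citet{BM98} and
\citet[Theorem~2.10]{BLM13}, and \citet{Maurer03} for the case $b=0$.

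\begin{lemma}\label{bernstein.lemma}
Let $\sigma>0$ and $b\ge0$. Suppose that $\|f\|\le\sigma$ and
\[
Pf_+^m\le\frac{m!}2\,\sigma^2b^{m-2},\qquad m=3,4,\dots
\]
Then for all $x>0$,
\[
\PP\Bigl(\nu_n(f)>\sigma\sqrt{2x}+\frac{bx}{\sqrt n}\Bigr)\le e^{-x}.
\]
In particular, if $f\le0$ and $\|f\|\le\sigma$, the bound holds with $b=0$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{bernstein.lemma}]
For all real $y$ we have $e^y-1-y\le y^2/2+\sum_{m\ge3}y_+^m/m!$. Let
$\lambda>0$ satisfy $\lambda b<1$. By independence and $\log a\le a-1$,
\[
\log\EE e^{\lambda\sqrt n\,\nu_n(f)}
\le nP(e^{\lambda f}-1-\lambda f)
\le\frac{n\sigma^2\lambda^2}{2(1-\lambda b)} .
\]
By Markov's inequality, with probability at least $1-e^{-x}$,
\[
\sqrt n\,\nu_n(f)\le\frac{n\sigma^2}{2(1/\lambda-b)}+\frac x\lambda .
\]
For $1/\lambda=b+\sigma\sqrt{n/(2x)}$, the right-hand side equals
$\sigma\sqrt{2nx}+bx$.
\end{proof}

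\section{Chaining along upper brackets}\label{chain.section}

Let $\G$ be a nonempty class of functions on $\mathcal X$ that satisfies, for
some $K>0$, the Bernstein condition
\begin{equation}\label{bernstein.condition}
\sup_{g\in\G}P|g|^m\le\frac{m!}2K^{m-2},\qquad m=2,3,\dots
\end{equation}
The case $m=2$ is the normalization $\sup_{g\in\G}\|g\|\le1$. A bracket
$[\ell,u]$ is the set of functions $g$ with $\ell\le g\le u$ pointwise. Our
bracketing numbers are those of \citet{vdGL13}.

\begin{definition}\label{bracket.definition}
For $s=1,2,\dots$, let $\tilde N_s$ be the least number of brackets $[\ell,u]$
with $\|u-\ell\|\le2^{-s}$ that cover $\G$. Let $\tilde N_0$ be the least
number of brackets $[\ell,u]$ with
\begin{equation}\label{generalized.equation}
P|u-\ell|^m\le\frac{m!}2(2K)^{m-2},\qquad m=2,3,\dots,
\end{equation}
that cover $\G$. These numbers may be infinite. For $s\ge0$, put
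$\tilde H_s:=\log(1+\tilde N_s)$.
\end{definition}

By \eqref{generalized.equation} with $m=2$, the bound $\|u-\ell\|\le2^{-s}$
also holds at level $s=0$.

\begin{lemma}\label{chain.lemma}
Assume \eqref{bernstein.condition}, and let $S\ge0$ be an integer such that
$\tilde N_0,\dots,\tilde N_S$ are finite. There are sets of functions
$\F_0,\dots,\F_S$, with $|\F_s|\le\prod_{k=0}^s\tilde N_k$, such that
\begin{equation}\label{chain.equation}
\sup_{g\in\G}\nu_n(g)\le2^{-S}\sqrt n+\sum_{s=0}^S\max_{f\in\F_s}\nu_n(f).
\end{equation}
Every $f\in\F_s$ satisfies the conditions of Lemma~\ref{bernstein.lemma} with
$\sigma=2^{1-s}$, and with $b=4K$ if $s=0$ and $b=0$ if $s\ge1$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{chain.lemma}]
Fix a minimal covering at each level $s=0,\dots,S$. Given $g\in\G$, choose from
it a bracket $[\ell_s,u_s]$ containing $g$, and put
\[
v_s:=\min(u_0,\dots,u_s),\qquad f_0:=u_0,\qquad
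f_s:=v_s-v_{s-1}\quad(s\ge1).
\]
Let $\F_s$ be the set of functions $f_s$ obtained as $g$ ranges over $\G$. Since
$f_s$ is determined by $u_0,\dots,u_s$, we have
$|\F_s|\le\prod_{k=0}^s\tilde N_k$.

For $s\ge1$ we have $\ell_{s-1}\le g\le v_s\le v_{s-1}\le u_{s-1}$. Therefore
\[
f_s\le0\qquad\text{and}\qquad\|f_s\|\le\|u_{s-1}-\ell_{s-1}\|\le2^{1-s}.
\]
For $s=0$ we have $|f_0|\le|g|+(u_0-\ell_0)$. So by \eqref{bernstein.condition}
and \eqref{generalized.equation}, for $m\ge2$,
\[
P|f_0|^m\le2^{m-1}\bigl(P|g|^m+P|u_0-\ell_0|^m\bigr)
\le\frac{m!}2\,2^2\,(4K)^{m-2}.
\]
Finally, $\ell_S\le g\le v_S\le u_S$ gives $P_ng\le P_nv_S$ and
$P(v_S-g)\le\|u_S-\ell_S\|\le2^{-S}$. Hence
$\nu_n(g)\le\nu_n(v_S)+2^{-S}\sqrt n$. As $v_S=f_0+\dots+f_S$, this proves
\eqref{chain.equation}.
\end{proof}

\begin{remark}
It is essential that \eqref{chain.equation} contains no absolute values. For
$f\in\F_s$ with $s\ge1$, the lower tail of $\nu_n(f)$ need not be sub-Gaussian
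at scale $2^{-s}$. Bounding the Orlicz norms of the links would require control
of that tail as well. We therefore pass to a norm only after the links have
been summed.
\end{remark}

\section{Application to empirical processes}\label{application.section}

For uniformly bounded classes, the deviations of $\sup_{g\in\G}|\nu_n(g)|$ are
controlled by the inequality of \citet{Talagrand96}, with explicit constants in
\citet{Massart00}. \citet{Adamczak08} treats unbounded classes, at the price of
an Orlicz norm of $\max_i\sup_{g\in\G}|g(X_i)|$. In these results the shift is
a multiple of the expected supremum, which remains to be bounded.
\citet{Dirksen15} obtains tail bounds by generic chaining with two metrics, one
for each term of Bernstein's inequality.

Bounds under entropy with bracketing can be found in \citet{WS95},
\citet[Lemma~19.34]{vdV98}, \citet{vdG00}, \citet{Pollard02},
\citet[Theorem~2.7.11]{Talagrand05} and \citet[Theorem~6.8]{Massart07}. They
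all rely on a version of the truncation argument of \citet{Ossiander87}.
Lemma~\ref{chain.lemma} leads directly to the following bound.

\begin{theorem}\label{sharp.theorem}
Assume \eqref{bernstein.condition}. For an integer $S\ge0$, let
\[
B_S:=2^{-S}\sqrt n+8\sum_{s=0}^S2^{-s}\sqrt{\tilde H_s}
+\frac{8K\tilde H_0}{\sqrt n}.
\]
Then for all $t>0$,
\[
\PP\Bigl(\sup_{g\in\G}|\nu_n(g)|>B_S+4\sqrt{2t}+\frac{4Kt}{\sqrt n}\Bigr)
\le e^{-t}.
\]
\end{theorem}

The results of \citet{vdGL13} are expressed through the larger quantities
\[
\bar{\mathbf E}_S:=2^{-S}\sqrt n+14\sum_{s=0}^S2^{-s}\sqrt{6\tilde H_s}
+\frac{36K\tilde H_0}{\sqrt n},
\qquad
\bar{\mathbf E}:=\inf_{S\ge0}\bar{\mathbf E}_S .
\]
We write an infimum because a minimum need not exist. Their bound for the
expectation (Theorem~7 there) follows by integration.

\begin{corollary}\label{mean.corollary}
Under \eqref{bernstein.condition}, one has
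$\EE\sup_{g\in\G}|\nu_n(g)|\le\bar{\mathbf E}$.
\end{corollary}

We now come to their main theorem, with its original constants.

\begin{theorem}[\citealp{vdGL13}, Theorem~8]\label{main.theorem}
Assume \eqref{bernstein.condition}, and let $\tilde L:=\sqrt6K/(2\sqrt n)$.
Then for all $t>0$,
\begin{equation}\label{main-prob.equation}
\PP\biggl(\sup_{g\in\G}|\nu_n(g)|\ge\bar{\mathbf E}+\frac{36K}{\sqrt n}
+24\sqrt6\Bigl[\sqrt t+\frac{\tilde Lt}2\Bigr]\biggr)\le2e^{-t}.
\end{equation}
Moreover,
\begin{equation}\label{main-norm.equation}
\biggl\|\biggl(\sup_{g\in\G}|\nu_n(g)|
-\Bigl[\bar{\mathbf E}+\frac{36K}{\sqrt n}+24\sqrt6\Bigr]\biggr)_+
\biggr\|_{\Psi_{\sqrt3\tilde L}}\le72\sqrt2 .
\end{equation}
\end{theorem}

The original proof arranges the brackets in a tree, truncates along each
branch, and applies a general deviation inequality for trees. Its truncation
levels depend on the entropy and also on $t$, in order to keep the entropy out
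of the deviation term. None of these steps occurs here. We do keep three
devices from that proof: the running minima of the brackets, the moment bound
at level zero, and the interchange of sums that handles the products
$\prod_k\tilde N_k$. Using upper brackets for one tail and lower brackets for
the other is familiar from the law of large numbers with bracketing, which goes
back to \citet{Blum55}.

\begin{remark}
The proof in \citet{vdGL13} arrives at \eqref{main-prob.equation} with an
additional $24\sqrt6$ in the shift, and passes through a result stated for
$K\ge1$. We prove \eqref{main-prob.equation} without this term, as it is stated
there, and for all $K>0$.
\end{remark}

\begin{remark}
The class $\G$ need not be countable. The right-hand side of
\eqref{chain.equation} is measurable and does not depend on $t$, and it is this
majorant that we bound. If the supremum is not measurable, the results thus
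hold for outer probability and outer expectation.
\end{remark}

\section{Proofs for Section \ref{application.section}}\label{proofs.section}

There is nothing to prove when the shift is infinite, so we assume that it is
finite.

\begin{proof}[\bf Proof of Theorem \ref{sharp.theorem}]
Take $\F_0,\dots,\F_S$ from Lemma~\ref{chain.lemma}, and put
$x_s:=t+2\sum_{k=0}^s\tilde H_k$. Then
\[
\sum_{s=0}^S|\F_s|\,e^{-x_s}
\le e^{-t}\sum_{s=0}^S\prod_{k=0}^s\frac{\tilde N_k}{(1+\tilde N_k)^2}
\le e^{-t}\sum_{s=0}^S4^{-(s+1)}\le\frac{e^{-t}}3 .
\]
Apply Lemma~\ref{bernstein.lemma} with $x=x_s$ to each $f\in\F_s$. By the union
bound and \eqref{chain.equation}, with probability at least $1-e^{-t}/3$,
\[
\sup_{g\in\G}\nu_n(g)\le2^{-S}\sqrt n+\sum_{s=0}^S2^{1-s}\sqrt{2x_s}
+\frac{4Kx_0}{\sqrt n}.
\]
Since $\sqrt{2x_s}\le\sqrt{2t}+2\sum_{k=0}^s\sqrt{\tilde H_k}$ and
$\sum_{s\ge k}2^{1-s}=4\cdot2^{-k}$, the right-hand side is at most
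\[
2^{-S}\sqrt n+4\sqrt{2t}+8\sum_{k=0}^S2^{-k}\sqrt{\tilde H_k}
+\frac{4K(t+2\tilde H_0)}{\sqrt n}
=B_S+4\sqrt{2t}+\frac{4Kt}{\sqrt n}.
\]
The class $-\G$ also satisfies \eqref{bernstein.condition}, and it has the same
bracketing numbers, as one sees by replacing $[\ell,u]$ with $[-u,-\ell]$. The
same bound therefore holds for $\sup_{g\in\G}(-\nu_n(g))$. The two exceptional
events have total probability at most $2e^{-t}/3$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{mean.corollary}]
By Theorem~\ref{sharp.theorem}, the supremum is stochastically dominated by
$B_S+4\sqrt{2T}+4KT/\sqrt n$, where $T$ is standard exponential. As
$\EE\sqrt T\le\EE T=1$ and $\tilde H_0\ge\log2>1/2$,
\[
\EE\sup_{g\in\G}|\nu_n(g)|\le B_S+4\sqrt2+\frac{4K}{\sqrt n}
\le B_S+8\sqrt{\tilde H_0}+\frac{8K\tilde H_0}{\sqrt n}
\le\bar{\mathbf E}_S .
\]
The last step uses $16\le14\sqrt6$ and $16\le36$. Now take the infimum over
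$S$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main.theorem}]
Choose $S$ with $\bar{\mathbf E}_S<\bar{\mathbf E}+36K/\sqrt n$. We have
$B_S\le\bar{\mathbf E}_S$ and
\[
4\sqrt{2t}+\frac{4Kt}{\sqrt n}\le24\sqrt{6t}+\frac{36Kt}{\sqrt n}
=24\sqrt6\Bigl[\sqrt t+\frac{\tilde Lt}2\Bigr].
\]
So the threshold in \eqref{main-prob.equation} is strictly larger than the one
in Theorem~\ref{sharp.theorem}, and \eqref{main-prob.equation} follows. By
\eqref{main-prob.equation}, the positive part in \eqref{main-norm.equation}
satisfies the condition of Lemma~\ref{norm.lemma} with $\tau=24\sqrt6$ and
$L=\tilde L$. Since $\sqrt3\cdot24\sqrt6=72\sqrt2$, this gives
\eqref{main-norm.equation}.
\end{proof}

\end{document}
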